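\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\spm}{\mathsf{SPM}}
\newcommand{\ar}{\mathsf{AR}}
\newcommand{\ap}{\mathsf{AP}}
\newcommand{\tri}{\textsc{Tri}}
\newcommand{\Cs}{\mathcal{C}^*}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Sharper Revenue Gaps for Anonymous Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller has one item, and the buyers' values for it are independent but not identically distributed. We ask how much of the revenue of {\sf Myerson Auction} ($\opt$) is lost by treating all buyers alike, through either {\sf Anonymous Pricing} ($\ap$) or {\sf Second-Price Auction with Anonymous Reserve} ($\ar$). We obtain one tight bound and one nearly tight bound.
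\begin{enumerate}
\item $\opt$ vs.\ $\ap$: the gap is exactly $\Cs\approx2.62$ for all \emph{quasi-regular} buyers, as conjectured by Feng and Jin. The previous upper bound was about $3.61$. The proof is short, and it also covers the known upper bounds of $\Cs$ for regular buyers.
\item $\opt$ vs.\ $\ar$: for regular buyers the gap lies in $[2.163,\,2.22]$. The previous interval was $[2.1596,\,2.6202]$. Moreover, the gap for $n$ buyers is strictly increasing in $n$, so no finite instance is a worst case, as conjectured by Jin, Lu, Tang and Xiao.
\end{enumerate}
\end{abstract}

\section{Introduction}
\label{sec:intro}

The revenue-optimal way to sell one item to independent buyers is {\sf Myerson Auction} \citep[$\opt$;][]{M81}. When the buyers have different value distributions, this auction applies different rules to different buyers, which many sellers cannot do. Such a seller has two standard options. {\sf Anonymous Pricing} ($\ap$) offers everyone the same price. {\sf Second-Price Auction with Anonymous Reserve} ($\ar$) uses a common price as a reserve and lets the buyers compete above it. The cost of anonymity is measured by the \emph{revenue gap}, the supremum over instances of the ratio between two revenues.

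\citet{HR09} showed that for regular buyers the gap between $\opt$ and $\ar$ lies in $[2,4]$. \citet{AHNPY19} lowered the upper bound to $e$ by proving it for $\ap$. \citet{JLTX20} then compared $\ap$ with {\sf Sequential Posted-Pricing} ($\spm$), which makes buyer-specific offers one after another, and found the gap to be a constant $\Cs\approx2.6202$. They also raised the lower bound for $\opt$ vs.\ $\ar$ to $2.1596$. Their $\spm$ theorem has since been strengthened in two directions. \citet{JLQTX19} replaced $\spm$ by $\opt$, and \citet{FJ24} replaced regularity by the weaker condition of quasi-regularity.

Two questions remained. First, can both strengthenings be made at once? Second, does competition help in the worst case? To our knowledge, the best guarantee for $\ar$ has so far been the one inherited from $\ap$.

\subsection{Our Results}

\noindent{\bf OPT vs.\ AP.}
For quasi-regular buyers, \citet{FJ24} proved that $\ap$ earns at least a $0.2770$ fraction of $\opt$, and conjectured that the truth is $1/\Cs\approx0.3817$. Theorem~\ref{thm:ap} proves this conjecture. Even for regular buyers, the earlier proof needed a long sequence of transformations of the instance. We instead cut the virtual values at a threshold, apply a bound for triangular distributions, and average over the threshold.

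\medskip\noindent{\bf OPT vs.\ AR.}
For regular buyers, Theorem~\ref{thm:ar} lowers the upper bound from $2.6202$ to $2.22$ and raises the lower bound to $2.163$. Thus $\ar$ has a strictly better worst-case guarantee than $\ap$, and the length of the open interval drops from about $0.46$ to $0.057$. We do not determine the exact constant. The upper bound comes from a potential function that we follow as the reserve price decreases.

\medskip\noindent{\bf The Number of Buyers.}
\citet{JLTX20} conjectured that the worst case of $\opt$ vs.\ $\ar$ needs infinitely many buyers. Theorem~\ref{thm:strict} confirms this: every additional buyer strictly increases the gap.

\subsection{Further Related Work}

Some distributional assumption is necessary, since both gaps equal the number of buyers for arbitrary distributions \citep{AHNPY19}. That paper also introduced the reduction to triangular distributions in this context. Quasi-regularity was named and studied systematically by \citet{FJ24}, who trace the condition to the inscribed triangle property of Hartline and Roughgarden. If no buyer accounts for a noticeable share of the revenue, the gap between $\opt$ and $\ap$ falls to about $2.47$ \citep{JL26}. Gaps for several identical items are studied there and by \citet{JJLZ22}.

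\section{Notation and Preliminaries}
\label{sec:prelim}

There are $n$ buyers with independent values $b_i\ge0$. We write $(y)_+=\max\{y,0\}$. For a price $p>0$, the \emph{quantile} and the \emph{odds} of buyer $i$ are
\[
q_i(p)=\Pr[b_i\ge p],\qquad o_i(p)=\frac{q_i(p)}{1-q_i(p)}\in[0,\infty].
\]

\subsection{Distribution Families}

The \emph{revenue curve} of buyer $i$ is $R_i(q)=q\cdot\max\{p:\Pr[b_i\ge p]\ge q\}$ for $q\in(0,1]$. When the limit exists we put $R_i(0)=R_i(0^+)$. The buyer is \emph{regular} if $R_i$ is concave, and \emph{quasi-regular} if $p\cdot o_i(p)$ is non-increasing in $p$. Regular buyers are quasi-regular \citep{FJ24}, because a non-negative concave $R_i$ makes $R_i(q)/(1-q)$ non-decreasing.

The \emph{triangular} distribution $\tri(v,q)$ has odds $\frac{vq}{1-q}\cdot\frac1p$ for $p\le v$, and odds $0$ for $p>v$. It is regular, and $\tri(v,1)$ is the deterministic value $v$. The next fact is immediate from the definitions.

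\begin{fact}
\label{fact:dom}
A quasi-regular buyer with $q_i(v)\ge q$ stochastically dominates $\tri(v,q)$.
\end{fact}

\subsection{Mechanisms}

\noindent{\bf Anonymous Pricing and Anonymous Reserve.}
Let $D_1(p)$ be the probability that no value reaches $p$, and $D_2(p)$ the probability that at most one does. When the odds are finite,
\[
D_1(p)=\prod_i\big(1+o_i(p)\big)^{-1},\qquad D_2(p)=D_1(p)\Big(1+\sum_i o_i(p)\Big).
\]
The two revenues at price $p$ are \citep[see][]{CGM15,JLTX20}
\[
\ap(p)=p\big(1-D_1(p)\big),\qquad \ar(p)=\ap(p)+\int_p^\infty\big(1-D_2(y)\big)\dd y .
\]
We write $\ap$ and $\ar$ for their suprema over $p$. Neither increases when a distribution is replaced by one that it dominates.

\medskip\noindent{\bf Myerson Auction.}
The (ironed) virtual value $\varphi_i$ is the slope of the concave hull of $R_i$ at a uniformly random quantile. We use the following standard form of the theory of \citet{M81}. For the term $R_i(0)$, which vanishes for bounded values, see \citet[Fact~1]{JLQTX19}.

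\begin{fact}
\label{fact:myerson}
Suppose the values are bounded or regular. Then $\opt=\sum_iR_i(0)+\E[\max_i(\varphi_i)_+]$, and for every $\theta\ge0$,
\[
R_i(0)+\E[(\varphi_i-\theta)_+]=\max_{q\in[0,1]}\big\{R_i(q)-\theta q\big\}.
\]
The maximum is attained at $q=\Pr[\varphi_i>\theta]$.
\end{fact}

For upper bounds we may assume that the values are bounded. Indeed, replacing $b_i$ by $\min\{b_i,N\}$ preserves both distribution families and does not increase $\ap$ or $\ar$. Any truthful mechanism can be run on the truncated instance by replacing a report of $N$ with a fresh sample conditioned on $b_i\ge N$. The interim allocations stay monotone, and by the payment identity the values below $N$ pay what they paid before. Hence $\opt$ is at most the supremum over $N$ of the truncated optima.

\section{Myerson Auction vs.\ Anonymous Pricing}
\label{sec:ap}

After scaling, the gap between $\opt$ and $\ap$ is the value of the following program over quasi-regular instances:
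\begin{equation}
\label{prog:ap}\tag{P1}
\sup\ \opt\qquad\text{subject to}\qquad \ap(p)\le1\quad\forall p>0 .
\end{equation}
As in \citet{JLTX20}, define for $p>1$
\[
\cR(p)=-p\ln(1-p^{-2}),\qquad \cQ(p)=-\ln(1-p^{-2})-\frac12\sum_{k\ge1}k^{-2}p^{-2k}.
\]

\begin{theorem}
\label{thm:ap}
For independent quasi-regular buyers, the supremum of $\opt/\ap$ equals
\[
\Cs=2+\int_1^\infty\big(1-e^{-\cQ(p)}\big)\dd p\approx2.6202 .
\]
\end{theorem}

\noindent{\bf Proof Overview.}
The supremum of $\spm/\ap$ over regular instances is $\Cs$ \citep[Theorem~1]{JLTX20}, which gives the lower bound. For the upper bound, write the distribution function of the highest virtual value as $e^{-K(\theta)}$. Section~\ref{subsec:ap1} bounds each tail integral $\int_\mu^\infty K$ by a quantity that depends only on a feasible triangular instance. This instance varies with $\mu$. Section~\ref{subsec:ap2} shows that the quantity is at most $1+\int_\mu^\infty\cQ$, and then concavity of $1-e^{-K}$ finishes the proof.

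\subsection{Upper-Bound Analysis I: Reduction}
\label{subsec:ap1}

Fix a bounded instance that is feasible for \eqref{prog:ap}. For $\theta>1$ let
\[
x_i(\theta)=\Pr[\varphi_i>\theta],\qquad K(\theta)=-\sum_i\ln\big(1-x_i(\theta)\big).
\]

\begin{lemma}
\label{lem:cut}
For every $\mu>1$ there is a triangular instance $\{\tri(v_i,q_i)\}$, with all $v_i>\mu$ and $\ap\le1$, such that
\[
\int_\mu^\infty K(\theta)\dd\theta\le\sum_i(v_i-\mu)\ln\frac1{1-q_i}.
\]
\end{lemma}

\begin{proof}
Ignore the buyers with $x_i(\mu)=0$. For the others let $q_i=x_i(\mu)$ and $v_i=R_i(q_i)/q_i$. By Fact~\ref{fact:myerson},
\[
\int_\mu^\infty x_i(\theta)\dd\theta=\E[(\varphi_i-\mu)_+]=(v_i-\mu)q_i ,
\]
so $v_i>\mu$. By Fact~\ref{fact:dom}, the triangular instance has $\ap\le1$. In particular $q_i\le1/v_i<1$. The function $-\ln(1-x)$ is convex and vanishes at $0$. Thus for $\theta\ge\mu$,
\[
-\ln\big(1-x_i(\theta)\big)\le\frac{x_i(\theta)}{q_i}\ln\frac1{1-q_i}.
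\]
Integrate over $\theta$ and sum over $i$.
\end{proof}

\subsection{Upper-Bound Analysis II: Optimization}
\label{subsec:ap2}

The following properties are proved in \citet[Appendix~A]{JLTX20}.

\begin{fact}
\label{fact:RQ}
On $(1,\infty)$, both $\cR$ and $\cQ$ decrease from $\infty$ to $0$, and $\cR'(p)=p\,\cQ'(p)<0$. The function $(1-1/p)e^{\cR(p)}$ is increasing.
\end{fact}

(The logarithmic derivative of the last function is $-\ln(1-p^{-2})-\frac1{p(p+1)}>0$.) Also $\cQ(p)\le-\ln(1-p^{-2})$, so $\cQ$ is integrable on $(1,\infty)$ and $p\,\cQ(p)\to0$ as $p\to\infty$.

The proof of the next lemma adapts, to a different objective, the steps by which \citet{AHNPY19} and \citet{JLTX20} treat triangular instances.

\begin{lemma}
\label{lem:tri}
If $\mu>1$ and $\{\tri(v_i,q_i)\}_{i=1}^n$ has all $v_i>\mu$ and $\ap\le1$, then
\[
\sum_i(v_i-\mu)\ln\frac1{1-q_i}\le1+\int_\mu^\infty\cQ(p)\dd p .
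\]
\end{lemma}

\begin{proof}
Assume $v_1\ge\dots\ge v_n$ and all $q_i>0$. Feasibility gives $v_iq_i\le1$. On $[0,1/v]$, the derivative of $q\mapsto-(v-\mu)\ln(1-q)$ is at most $v$. So we are done if $\sum_iv_iq_i\le1$.

Otherwise, we remove the first unit of revenue. Let $l$ be the first index with $\sum_{i\le l}v_iq_i>1$, and let $A=\sum_{i<l}v_iq_i\le1$. Define $\bar q_l\in(0,q_l]$ by $v_l\bar q_l=A+v_lq_l-1$, and let $\bar q_i=q_i$ for $i>l$. Put $a_i=v_i\bar q_i/(1-\bar q_i)$ for $i\ge l$. The derivative bound gives
\begin{equation}
\label{eq:top}
\sum_i(v_i-\mu)\ln\frac1{1-q_i}\le1+\sum_{i\ge l}(v_i-\mu)\ln\Big(1+\frac{a_i}{v_i}\Big).
\end{equation}
For every $t>0$,
\[
\prod_{i\le l}\Big(1+\frac{v_iq_i\,t}{1-q_i}\Big)
\ge(1+At)\Big(1+\frac{v_lq_l\,t}{1-q_l}\Big)
\ge(1+t)\Big(1+\frac{v_l\bar q_l\,t}{1-q_l}\Big)
\ge(1+t)(1+a_lt).
\]
The middle step compares coefficients, using $v_lq_l-v_l\bar q_l=1-A\ge0$ and $Av_lq_l-v_l\bar q_l=(1-A)(1-v_lq_l)\ge0$. Hence for $k\ge l$, the constraint $\ap(v_k)\le1$ yields $\prod_{i=l}^k(1+a_i/v_k)\le(1-v_k^{-2})^{-1}$. Since $v\ln(1+a/v)$ increases with $v$, we get
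\[
\sum_{i=l}^k\ln(1+a_i)\le\cR(v_k).
\]
Define $u_k\ge v_k$ by $\cR(u_k)=\sum_{i=l}^k\ln(1+a_i)$, and let $u_{l-1}=\infty$.

Fix $k\ge l$ and write $u=u_k$. The function $a(y)=e^{\cR(u)-\cR(y)}-1$ grows from $0$ to $a_k$ as $y$ goes from $u$ to $u_{k-1}$. By Fact~\ref{fact:RQ}, the function $(1-\frac\mu p)e^{\cR(p)}=\frac{p-\mu}{p-1}\cdot(1-\frac1p)e^{\cR(p)}$ is increasing for $p>\mu$. Therefore
\begin{align*}
\frac{\mathrm d}{\mathrm dy}\Big[(u-\mu)\ln\Big(1+\frac{a(y)}u\Big)\Big]
&\le\Big(1-\frac\mu u\Big)e^{\cR(u)-\cR(y)}\big(-\cR'(y)\big)\\
&\le\Big(1-\frac\mu y\Big)\big(-\cR'(y)\big)=(y-\mu)\big(-\cQ'(y)\big).
\end{align*}
Moreover, $(v-\mu)\ln(1+a/v)=(1-\mu/v)\cdot v\ln(1+a/v)$ increases with $v>\mu$. It follows that
\[
(v_k-\mu)\ln\Big(1+\frac{a_k}{v_k}\Big)\le(u_k-\mu)\ln\Big(1+\frac{a_k}{u_k}\Big)\le\int_{u_k}^{u_{k-1}}(y-\mu)\big(-\cQ'(y)\big)\dd y .
\]
The sum over $k$ is at most $\int_\mu^\infty(y-\mu)(-\cQ'(y))\dd y=\int_\mu^\infty\cQ$. Now apply \eqref{eq:top}.
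\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ap}]
Lemmas~\ref{lem:cut} and~\ref{lem:tri} give $\int_\mu^\infty(K-\cQ)\le1$ for every $\mu>1$. The function $e^{-\cQ}$ increases from $0$ to $1$ on $(1,\infty)$, so by Fubini's theorem
\[
\int_1^\infty e^{-\cQ(\theta)}\big(K(\theta)-\cQ(\theta)\big)\dd\theta=\int_1^\infty\Big(\int_\mu^\infty(K-\cQ)\Big)\dd e^{-\cQ(\mu)}\le1 .
\]
By concavity, $1-e^{-K}\le1-e^{-\cQ}+e^{-\cQ}(K-\cQ)$. Hence
\[
\opt\le1+\int_1^\infty\big(1-e^{-K(\theta)}\big)\dd\theta\le2+\int_1^\infty\big(1-e^{-\cQ(\theta)}\big)\dd\theta=\Cs.\qedhere
\]
\end{proof}

\section{Myerson Auction vs.\ Anonymous Reserve}
\label{sec:ar}

We now consider regular buyers. Define
\[
\sigma(p)=p-1+\int_p^\infty\big(1-D_2(y)\big)\dd y .
\]
This function is non-decreasing and $1$-Lipschitz, with $\sigma'=D_2$ almost everywhere. Since $\ar(p)=1+\sigma(p)-pD_1(p)$, the gap between $\opt$ and $\ar$ is the value of the following program over regular instances:
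\begin{equation}
\label{prog:ar}\tag{P2}
\sup\ \opt\qquad\text{subject to}\qquad \sigma(p)\le pD_1(p)\quad\forall p>0 .
\end{equation}

\begin{theorem}
\label{thm:ar}
For independent regular buyers, $\opt\le2.22\cdot\ar$. There is an instance with five regular buyers in which $\opt>2.163\cdot\ar$.
\end{theorem}

\begin{theorem}
\label{thm:strict}
Let $c_n$ be the supremum of $\opt/\ar$ over instances with $n$ independent regular buyers. Then $c_n<c_{n+1}$ for every $n\ge1$.
\end{theorem}

\noindent{\bf Proof Overview.}
Section~\ref{subsec:ar1} bounds $\opt$ by an integral over prices, so that the objective and the constraint of \eqref{prog:ar} are expressed in the same variable. Section~\ref{subsec:ar2} bounds this integral with a potential function. The potential treats the part of the constraint not yet used up as one imaginary buyer. Its analysis comes down to an elementary inequality, which is proved in Appendix~\ref{app:key}. Section~\ref{subsec:ar3} gives the five-buyer instance, and Section~\ref{subsec:ar4} proves Theorem~\ref{thm:strict}.

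\subsection{Upper-Bound Analysis I: Reduction}
\label{subsec:ar1}

Fix a bounded instance that is feasible for \eqref{prog:ar}, and discard the buyers whose value is always $0$. Let $v_i>0$ maximize $p\,q_i(p)$. By regularity, $p\,q_i(p)$ is non-increasing on $[v_i,\infty)$. Replace the part of $R_i$ to the right of $q_i(v_i)$ by the chord to the point $(1,0)$; nothing is changed if $q_i(v_i)=1$. This lowers the distribution and preserves regularity and $\opt$. We may therefore assume
\begin{equation}
\label{eq:tail}
o_i(p)=o_i(v_i)\cdot v_i/p\qquad\text{for all }p\le v_i .
\end{equation}

Call buyer $i$ \emph{settled} at price $p$ if $v_i\ge p$, and \emph{pending} otherwise. Let $p_0=\inf\{p>0:\sigma(p)>0\}$, which is finite because $\sigma(p)=p-1$ for large $p$. For $p>p_0$ the constraint forces $D_1(p)>0$, so all odds are finite. For such $p$ define
\[
m(p)=\sum_{i\text{ settled}}q_i(p),\qquad
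\tilde w(p)=\sum_{i\text{ pending}}o_i(p),\qquad
X(p)=\exp\int_p^\infty\frac{m(y)+\tilde w(y)}y\dd y .
\]

\begin{lemma}
\label{lem:relax}
For every $p>p_0$, we have $X(p)D_1(p)\le1$ and
\[
\opt\le p+\int_p^\infty\big(1-X(y)D_1(y)\big)\dd y .
\]
\end{lemma}

\begin{proof}
Let $M_i(p)=\max_{y\ge p}y\,q_i(y)$, and for $p>0$ let
\[
f_i(p)=\int_p^\infty\frac{M_i(p)-M_i(y)}{y^2}\dd y .
\]
This function is non-negative, non-increasing, and constant on $(0,v_i]$. For $p\ge v_i$ it equals $q_i(p)-e_i(p)$, where $e_i(p)=\int_p^\infty q_i(y)\dd y/y$. In particular $f_i\le1$. So there are independent random variables $Z_i\ge0$ with $\Pr[Z_i\ge p]=f_i(p)$ for almost all $p$. For $0<\theta\le p$, Fubini's theorem gives
\[
\E[(Z_i-\theta)_+]=\theta\int_\theta^\infty\frac{M_i(y)}{y^2}\dd y\ge M_i(p)\Big(1-\frac\theta p\Big)\ge(p-\theta)\,q_i(p).
\]
By Fact~\ref{fact:myerson}, $\E[(Z_i-\theta)_+]\ge\E[(\varphi_i-\theta)_+]$ for all $\theta>0$, and by continuity for $\theta=0$. Since $\max\{\theta,Z\}=\theta+(Z-\theta)_+$, we can replace the $\varphi_i$ by the $Z_i$ one at a time. This gives
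\[
\opt\le\E\big[\max_iZ_i\big]=\int_0^\infty\Big(1-\prod_i\big(1-f_i(y)\big)\Big)\dd y .
\]

It remains to show that $\prod_i(1-f_i(p))\ge X(p)D_1(p)$ for $p>p_0$. For this we check that $\ln\frac{1-f_i(p)}{1-q_i(p)}$ is at least the contribution of buyer $i$ to $\ln X(p)$. If $y\ge p\ge v_i$, then $1-q_i(y)\ge1-f_i(p)-e_i(y)\ge1-q_i(p)>0$. Hence for $p\ge v_i$,
\[
\int_p^\infty\frac{o_i(y)}y\dd y\le\int_p^\infty\frac{-e_i'(y)}{1-f_i(p)-e_i(y)}\dd y=\ln\frac{1-f_i(p)}{1-q_i(p)} .
\]
For $p<v_i$, we have $f_i(p)=f_i(v_i)$, and \eqref{eq:tail} gives $\ln\frac{1-q_i(v_i)}{1-q_i(p)}=\int_p^{v_i}q_i(y)\dd y/y$.
\end{proof}

\subsection{Upper-Bound Analysis II: Potential Function}
\label{subsec:ar2}

For a non-zero vector with non-negative entries, let $s$ be the sum of the entries and $a$ the largest entry. Define
\begin{equation}
\label{eq:gamma}
\Gamma=(1+s)\Big(1+\frac s{50}\Big)+\frac{(2a-s)_+^3}{5a^2}.
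\end{equation}
At most one entry exceeds $s/2$, so $\Gamma$ is continuously differentiable in the entries. It is also non-decreasing in each of $s$ and $a$ on the region $0<a\le s$. Indeed, with $\tau=(2a-s)_+/a\in[0,1]$, these partial derivatives are at least $1-\frac35\tau^2$ and $\frac15(6\tau^2-2\tau^3)$.

At a price $p>p_0$, define $\omega$, $w$ and $z$ by
\[
1+\omega=\frac p{\sigma(p)}\prod_{i\text{ settled}}\big(1+o_i(p)\big)^{-1},\qquad
1+w=\prod_{i\text{ pending}}\big(1+o_i(p)\big),\qquad
1+z=\frac{pD_1(p)}{\sigma(p)} .
\]
Then $1+\omega=(1+z)(1+w)$ and $w\ge\tilde w$. The constraint of \eqref{prog:ar} says that $z\ge0$. Thus $\omega\ge0$ is the odds of a single imaginary buyer who, together with the settled buyers, would make the constraint tight at $p$.

Let $\Gamma(p)$ be \eqref{eq:gamma} evaluated at the vector formed by the settled odds and $\omega$. This vector is non-zero. Otherwise all odds at $p$ would vanish, giving $\sigma(p)=p-1$ and $\omega>0$. Our potential is
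\[
\Theta(p)=\frac{X(p)\,\sigma(p)}{\Gamma(p)} .
\]
The main term $1+s$ of $\Gamma$ is the ratio $D_2/D_1$ for the settled buyers and the imaginary one. The two corrections are chosen to make the next lemma true, and they cost $\frac15+\frac1{50}=0.22$ in the final bound.

\begin{lemma}
\label{lem:key}
Let $(o_1,\dots,o_l,\omega)$ be a non-zero vector with non-negative entries, where $l\ge0$. Let $x=1+\omega=(1+z)(1+w)$ with $z,w\ge0$. Put
\[
S=\sum_io_i,\qquad m=\sum_i\frac{o_i}{1+o_i},\qquad \Delta=\omega^2+x(S-m+zS).
\]
Then
\[
\sum_io_i\frac{\partial\Gamma}{\partial o_i}+(\omega+\Delta)\frac{\partial\Gamma}{\partial\omega}\le\Gamma\cdot\big[(1+z)(\Gamma-S)-x+m+w\big].
\]
\end{lemma}

The proof is in Appendix~\ref{app:key}. We use it to control the potential.

\begin{lemma}
\label{lem:potential}
If $p_0<p<P$, then $\Theta(P)-\Theta(p)\le\int_p^PX(y)D_1(y)\dd y$.
\end{lemma}

\begin{proof}
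First consider a price $v_i>p_0$, where buyer $i$ becomes settled as the price falls. If several buyers share this price, treat them one at a time. The entry $\omega$ is replaced by two entries $o=o_i(v_i)$ and $\omega'$, with $(1+o)(1+\omega')=1+\omega$. We have $\omega'\ge0$ by the constraint at $v_i$. So $o+\omega'\le\omega$, and neither $s$ nor $a$ increases. Since $X$ and $\sigma$ are continuous, $\Theta(v_i)\ge\Theta(v_i^+)$.

On an interval where the settled set is fixed, $\Theta$ is locally Lipschitz. It suffices to show that $\Theta'\le XD_1$ almost everywhere there. Write $\dot f=-pf'(p)$, let $S$ be the sum of the settled odds, and let $x=1+\omega$. By \eqref{eq:tail}, $\dot o_i=o_i$ for settled buyers. Also
\[
\frac{\dot X}X=m+\tilde w,\qquad
-\frac{\dot\sigma}\sigma=\frac{pD_2}\sigma=(1+z)(1+S+\tilde w),\qquad
\frac{\dot\omega}x=-\frac{\dot\sigma}\sigma-1-m .
\]
From $\tilde w\le w$ and $z\ge0$ we obtain
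\[
\dot\omega\le x\big(\omega+(1+z)S-m\big)=\omega+\Delta,\qquad
-\frac{\dot\sigma}\sigma-\frac{\dot X}X\le x+(1+z)S-m-w .
\]
As $\partial\Gamma/\partial\omega\ge0$, Lemma~\ref{lem:key} gives $\dot\Gamma/\Gamma\le(1+z)(\Gamma-S)-x+m+w$. Adding the last two bounds,
\[
\frac{p\,\Theta'}\Theta=\frac{\dot\Gamma}\Gamma-\frac{\dot\sigma}\sigma-\frac{\dot X}X\le(1+z)\Gamma .
\]
That is, $\Theta'\le(1+z)X\sigma/p=XD_1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:ar}]
By Lemma~\ref{lem:relax} and the constraint, $X\sigma\le\sigma/D_1\le p$. Since $\Gamma\ge1+\omega$,
\[
\Theta(p)\le\frac p{1+\omega}=\sigma(p)\prod_{i\text{ settled}}\big(1+o_i(p)\big).
\]
This tends to $0$ as $p\downarrow p_0$. If $p_0=0$, it is at most $p$. If $p_0>0$, then $\sigma(p)\to0$ while the product stays bounded by \eqref{eq:tail}.

Let $P>1$ exceed all values. Then $XD_1=1$ on $[P,\infty)$, so Lemmas~\ref{lem:relax} and~\ref{lem:potential} give $\opt\le P-\Theta(P)+\Theta(p)$. Letting $p\downarrow p_0$ yields $\opt\le P-\Theta(P)$. At price $P$ we have $X=1$ and $\sigma=P-1$, and the only entry is $\omega=1/(P-1)$. Hence $\Gamma=1+1.22\,\omega+\omega^2/50$, and
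\[
\opt\le P-\frac{P-1}\Gamma=1+\frac{\Gamma-1}{\omega\,\Gamma}\longrightarrow2.22\qquad\text{as }P\to\infty.\qedhere
\]
\end{proof}

\subsection{Lower-Bound Analysis}
\label{subsec:ar3}

We extend the four-buyer construction of \citet{JLTX20} by one buyer and retune it. They show that, in a triangular instance with decreasing $v_i$, the best reserve is one of the $v_i$ and $\opt=\sum_iv_iq_i\prod_{j<i}(1-q_j)$.

\begin{example}
\label{ex:five}
Buyer $0$ is $\tri(N,1/N)$ for a large $N$. For $i=1,2,3$, buyer $i$ is $\tri\big(v_i,\frac{a_i}{v_i+a_i}\big)$, where
\[
(v_1,a_1)=(1.943,\,0.7),\qquad(v_2,a_2)=(1.018,\,1.15),\qquad(v_3,a_3)=(0.757,\,2.2).
\]
Buyer $4$ has the deterministic value $v_4=0.646$.
\end{example}

Clearly $\ar(N)=1$. Put $a_0=1$. In the limit $N\to\infty$, for $p\in(v_{l+1},v_l]$ and $l=1,2,3$,
\[
D_1(p)=\prod_{i=0}^l\frac p{p+a_i},\qquad D_2(p)=D_1(p)\Big(1+\frac1p\sum_{i=0}^la_i\Big).
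\]
Integrating these rational functions gives the following limits, to five decimals.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$p$&$v_1$&$v_2$&$v_3$&$v_4$\\ \hline
$\ap(p)$&$0.99996$&$0.87511$&$0.73978$&$0.64600$\\
$\ar(p)-\ap(p)$&$0$&$0.12467$&$0.26015$&$0.35395$\\
$\ar(p)$&$0.99996$&$0.99979$&$0.99993$&$0.99995$\\ \hline
\end{tabular}
\end{center}
So $\ar=1$ for all large $N$. Meanwhile $\opt$ tends to
\[
1+v_1-\sum_{l=1}^3(v_l-v_{l+1})\prod_{i=1}^l\frac{v_i}{v_i+a_i}=2.16308\ldots
\]
This completes the proof of Theorem~\ref{thm:ar}.

\subsection{No Finite Instance Is a Worst Case}
\label{subsec:ar4}

Theorem~\ref{thm:strict} follows from the next two lemmas. Here values may be unbounded.

\begin{lemma}
Some regular instance with $n$ buyers has $\ar\le1$ and $\opt\ge c_n$.
\end{lemma}

\begin{proof}
Take a sequence of instances with $\ar=1$ and $\opt\to c_n$. Their revenue curves $R_i^{(t)}$ are concave with values in $[0,1]$. Along a subsequence they converge on $(0,1)$ to concave curves $R_i$, which we extend continuously to $[0,1]$. The value $R_i^{(t)}(q)/q$ converges at each quantile $q\in(0,1)$. By Fatou's lemma, the limit instance has $\ar(p)\le1$ whenever $p$ is not an atom, and hence for all $p>0$ by left-continuity.

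Fix $\eps>0$. By concavity, $R_i^{(t)}\le R_i+\eps$ on all of $[0,1]$ for large $t$. With $Y=\max_{j\ne i}(\varphi_j)_+$, Fact~\ref{fact:myerson} gives
\[
\opt=\sum_{j\ne i}R_j(0)+\E\Big[Y+\max_q\{R_i(q)-Yq\}\Big].
\]
So replacing $R_i^{(t)}$ by $R_i$, one buyer at a time, loses at most $n\eps$ in total.
\end{proof}

\begin{lemma}
Given a regular instance with $n$ buyers, $\ar\le1$ and $\opt>0$, there is a regular instance with $n+1$ buyers, $\ar\le1$ and a strictly larger $\opt$.
\end{lemma}

\begin{proof}
Let $\ell=\max_iR_i(1)$, so that the highest value is always at least $\ell$. We have $\E[\varphi_i]=R_i(1)-R_i(0)\le\ell$. Hence $\Pr[\varphi_i\le\ell]>0$, and $\Pr[\varphi_i<\ell]>0$ unless buyer $i$ has the deterministic value $\ell$.

Suppose that $\ell>0$ and no buyer has the deterministic value $\ell$. Adding such a buyer strictly increases $\opt$. Reserves above $\ell$ earn what they did before, and the other reserves earn the old $\ar(\ell)$. This settles the case.

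Otherwise, let $G$ consist of all buyers if $\ell=0$, and of all but one buyer with deterministic value $\ell$ if $\ell>0$. For $i\in G$, replace $R_i$ to the right of $\Pr[\varphi_i>\ell]$ by the chord to $(1,0)$. This preserves $\opt$ and feasibility, and now $q_i(p)<1$ for all $i\in G$ and $p>0$. Let $\eta=\prod_{i\in G}\Pr[\varphi_i\le\ell]>0$.

If $\ell=0$, all odds are proportional to $1/p$ for small $p$, and not all of them vanish. There $\ar'(p)=D_1(p)\sum_i(o_i(p)-q_i(p))>0$. Hence $\sigma(0)=\ar(0)-1<0$, and so $\sigma(\eps)<0$ for small $\eps>0$. Add a buyer with deterministic value $\eps$. The constraint of \eqref{prog:ar} is unchanged above $\eps$, and $\sigma<0$ on $(0,\eps]$. The optimal revenue grows by at least $\eta\eps$.

If $\ell>0$, then $\sigma(\ell)\le\ell D_1(\ell)=0$. Let $\gamma=\prod_{i\in G}(1-q_i(\ell/2))>0$ and $C=6/(\gamma\ell)$. For small $\eps>0$, replace the deterministic buyer by two buyers: $\tri(\ell+\eps,\,1-C\eps)$ and the deterministic value $\ell'=\ell-\eps/\gamma$. Nothing changes above $\ell+\eps$, and $\sigma(\ell+\eps)\le\eps$. For $p\in(\ell',\ell+\eps]$,
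\[
pD_1(p)\ge p\cdot\gamma\cdot\frac{C\eps\,p}{\ell+\eps}\ge\eps\ge\sigma(p).
\]
On this interval $D_2\ge\gamma$, so $\sigma\le0$ on $(0,\ell']$. The new instance is therefore feasible. Its optimal revenue is larger by at least $(1-C\eps)\eta\eps-C\eps^2/\gamma$, which is positive for small $\eps$.
\end{proof}

\section{Conclusions}

Table~\ref{tbl:summary} lists the resulting gaps for asymmetric buyers. Its last row combines Theorem~\ref{thm:ap} with Example~\ref{ex:five}.

\begin{table}[h]
\centering
{\small
\begin{tabular}{|c|c|l|c|}
\hline
Setting&Comparison&Previously&This paper\\ \hline\hline
Quasi-regular&$\opt$ vs.\ $\ap$&$[\Cs,\,3.61]$ \citep{FJ24}&$\Cs$\\ \hline
Regular&$\opt$ vs.\ $\ar$&$[2.1596,\,\Cs]$ \citep{JLTX20,JLQTX19}&$[2.163,\,2.22]$\\ \hline
Quasi-regular&$\opt$ vs.\ $\ar$&$[2.1596,\,3.61]$ \citep{FJ24}&$[2.163,\,\Cs]$\\ \hline
\end{tabular}}
\caption{Revenue gaps before and after this work, where $\Cs\approx2.6202$.}
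\label{tbl:summary}
\end{table}

The exact gap between $\opt$ and $\ar$ remains open, and we expect it to be close to the lower bound. Also open are the conjecture of \citet{JLTX20} that triangular instances are the worst case for this gap, and the conjecture of \citet{FJ24} that the gap is the same for regular and quasi-regular buyers.

\appendix

\section{Proof of Lemma~\ref{lem:key}}
\label{app:key}

Let $\xi=1/50$, $s=S+\omega$ and $g=1+s=x+S$. Write $\Gamma=g+h$, where $h=k+\xi sg$ and $k=(2a-s)_+^3/(5a^2)$. Let $j=-\partial k/\partial\omega$. There are three cases, and in each we put $\tau=1-r$.
\begin{description}
\item[Case A.] Some $o_i$ exceeds $s/2$. With $r=(s-a)/a$, we have $k=a\tau^3/5$ and $j=3\tau^2/5$.
\item[Case B.] No entry exceeds $s/2$. Then $k=j=0$, and we set $r=1$.
\item[Case C.] $\omega>s/2$. With $r=S/\omega$, we have $k=\omega\tau^3/5$ and $j=-\tau^2(1+2r)/5$.
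\end{description}

\subsection{Reduction to Three Inequalities}

Let $\delta=z(1+w)=\omega-w\in[0,\omega]$, so that $zx=(1+z)\delta$. The bracket in the lemma equals $b+(1+z)h$, where $b=\omega+z\delta+m$. Since $k$ is homogeneous of degree one, the left side of the lemma equals $(1+\xi(1+2s))(s+\Delta)+k-j\Delta$. Hence the right side minus the left side is
\[
\cN=N_0+N_1+\xi N_2+(1+z)h^2,
\]
where
\begin{align*}
N_0&=gb-s-\Delta=(1+z)\delta^2-S\delta+m(2x+S)-2S,\\
N_1&=k\big(b+(1+z)g-1\big)+j\Delta\\
&=k(s+\omega+m+\delta)+j\big(\omega^2+x(S-m)+S\delta\big)+z\big(k(S+2\delta)+jS\delta\big),\\
N_2&=sg\big(b+(1+z)g\big)-(1+2s)(s+\Delta)\\
&=S(s^2-2s-1)+m\big(sg+x(1+2s)\big)+z\big(sg\delta+s(x^2+S^2)-xS\big).
\end{align*}
We bound $\cN$ from below in three steps.

First, $(1+z)h^2\ge k^2+2\xi ks$.

Second, the terms with an explicit factor $z$ in the final forms of $N_0$, $N_1$ and $N_2$ may be dropped. Indeed, $sx^2\ge xS$ and $\delta^2+jS\delta+kS\ge0$. The latter is clear when $j\ge0$. In Case~C it follows from $j^2S\le9\omega\tau^3/25\le4k$.

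Third, what remains increases with $m$, because $j<2$. Let $T=\sum_io_i^2$ and $\rho=T/S$, with $\rho=0$ if $S=0$. Then $\rho\le\max_io_i\le S$, and the Cauchy--Schwarz inequality gives $m\ge S/(1+\rho)$.

Substituting this value of $m$, we obtain
\[
(1+\rho)\,\cN\ge I_1+\rho I_2+I_3,
\]
where
\begin{align*}
U&=\delta^2-(1-j)S\delta+j\omega^2+k(s+\omega+\delta+k+2\xi s),\\
I_1&=U+S^2+2S\omega-(2-j)T+kS+\xi(S^2-T+2S\omega),\\
I_2&=U+jS\omega,\\
I_3&=\xi Ss\big(2(s+\omega-\rho)+\rho s\big)\ge0 .
\end{align*}
It therefore suffices to prove
\[
\text{(i) } I_1\ge0,\qquad\text{(ii) } I_1+I_2\ge0,\qquad\text{(iii) }(\rho-1)I_2+I_3\ge0\ \text{ when }\rho>1 .
\]
Both $I_1$ and $I_2$ are homogeneous of degree two in $(o_1,\dots,o_l,\omega,\delta)$, so we may rescale when proving (i) and (ii).

\subsection{Inequalities (i) and (ii)}

\noindent{\bf Case A.}
Scale so that $a=1$. Then $s=1+r$ and $0\le\delta\le\omega\le r$. We have $T\le1+(r-\omega)^2$, and hence $S^2-T+2S\omega=s^2-T-\omega^2\ge2r$. Thus $I_1\ge L_1$ and $I_2\ge L_2$, where
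\begin{align*}
L_1&=J+2(2-j)r\omega-(3-2j)\omega^2+\delta^2+\delta\big(k-(1-j)(s-\omega)\big),\\
L_2&=k(s+\omega)+js\omega+\delta^2+\delta\big(k-(1-j)(s-\omega)\big),\\
J&=(s+k)^2-(2-j)(1+r^2)+\frac{ks+r}{25}=\frac{\tau^2r^2}5+\frac{\tau^6+ks+r}{25}.
\end{align*}
For fixed $r$ and $\delta$, both $L_1$ and $L_1+L_2$ are concave in $\omega\in[\delta,r]$. So only the two endpoints need to be checked.

\smallskip\noindent\emph{The endpoint $\omega=r$.}
Let $c=1-j-k=(1+9r-6r^2+r^3)/5$. Then $L_1=J+r^2+\delta^2-c\delta\ge J+r^2-c^2/4$. Expanding,
\begin{align*}
100L_1&\ge3.8-39.6r+111r^2-12.4r^3+25.2r^4-12r^5+3r^6\\
&\ge(3.8-39.6r+108r^2)+r^2(3-12.4r+13.2r^2)>0,
\end{align*}
since both quadratics have negative discriminant. Likewise $L_1+L_2\ge r^2-c^2/2+k(1+2r)+jr(1+r)$, so
\[
50(L_1+L_2)\ge9+2r-79r^2+126r^3-44r^4+12r^5-r^6\ge9-79r^2+93r^3>0 .
\]
Here we used $44r-12r^2+r^3\le33$ on $[0,1]$, and $79r^2-93r^3\le\frac{4\cdot79^3}{27\cdot93^2}<9$.

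\smallskip\noindent\emph{The endpoint $\omega=\delta$.}
Now $L_1$ is a quadratic in $\delta\in[0,r]$ with leading coefficient $j-1<0$. It equals $J\ge0$ at $\delta=0$, and it is positive at $\delta=r$ by the previous paragraph. So $L_1\ge0$. Next, using $3k=j\tau$ and $ks=\tau^2(1-r^2)/5$,
\[
L_1+L_2=J+ks+\delta^2-2(\tau-2j)\delta\ge\frac{\tau^2}5+\frac{1-\tau}{25}-\Big(\tau-\frac65\tau^2\Big)^2 .
\]
If $\tau\ge\frac56$, then $|\tau-\frac65\tau^2|\le\frac\tau5$, and the right side is positive. Otherwise $0\le\tau-\frac65\tau^2\le\frac5{24}$. Bounding one factor of the square by $\frac5{24}$ leaves $\frac9{20}\tau^2-\frac{149}{600}\tau+\frac1{25}$, which has negative discriminant.

\medskip\noindent{\bf Case B.}
Here $\delta\le\omega\le S$. We claim that $2T-S^2\le\omega^2$. Let $o=\max_io_i$. If $o\le S/2$, then $2T\le2oS\le S^2$. Otherwise $T\le o^2+(S-o)^2$, so $2T-S^2\le(2o-S)^2\le\omega^2$, because $2o\le s$. The claim gives
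\begin{align*}
I_1&\ge\delta^2-S\delta+2S\omega-\omega^2\ge0,\\
I_1+I_2&\ge2\delta^2+2S(\omega-\delta)-\omega^2\ge\delta^2+(\omega-\delta)^2\ge0 .
\end{align*}

\medskip\noindent{\bf Case C.}
Scale so that $\omega=1$. Then $S=r$ and $T\le r^2$. We have $0\le-j\le\min\{\frac15,\frac\tau2\}$, so $(1-j)^2r\le(1+\frac\tau2)^2(1-\tau)\le1$. Minimizing over $\delta$ gives $U\ge-\frac r4+j+k(2+r)$. Therefore
\begin{align*}
I_1&\ge U+2r-(1-j)r^2+kr\ge\frac{3r}4+\frac{\tau^2(1-2r-2r^2)}5\ge\frac{3r}4+jr\ge\frac r2,\\
I_2&\ge-\frac r4+\frac{\tau^2(1-4r-3r^2)}5\ge-\frac r4-\frac{7\tau^2r^2}5\ge-\frac r2 .
\end{align*}
The second line uses $1-4r\ge-4r^2$ and $r\tau^2\le\frac4{27}$. This proves (i) and (ii). Undoing the scaling, it also shows that $I_2\ge-S\omega/2$.

\subsection{Inequality (iii)}

\noindent{\bf Cases A and B.}
Since $S(S+\delta)-5\delta(S-\delta)=(S-2\delta)^2+\delta^2\ge0$, we have $\delta(S-\delta)\le Ss/5$. Hence
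\[
I_2\ge\delta^2-(1-2j)S\delta\ge-\frac{(1-2j)_+}5\,Ss=-\xi Ss\,(10-12\tau^2)_+ .
\]
In both cases $s\ge(1+r)\rho$. Using $\rho^2\ge4(\rho-1)$ and $\rho^2+2\rho\ge7.4(\rho-1)$,
\[
I_3\ge\xi Ss\big(\rho^2+r(\rho^2+2\rho)\big)\ge\xi Ss\,(\rho-1)(4+7.4r).
\]
Finally, $(4+7.4r)-(10-12\tau^2)=12\tau^2-7.4\tau+1.4>0$.

\medskip\noindent{\bf Case C.}
Here $s+\omega-\rho\ge2\omega$, $s\ge2\rho$, and $s^2\ge4S\omega\ge4\rho\omega$. Thus
\[
I_3\ge\frac{S\omega\,(8\rho+4\rho^2)}{50}\ge\frac{S\omega\,(\rho-1)}2\ge-(\rho-1)I_2,
\]
where the middle step is $4\rho^2-17\rho+25\ge0$. This proves Lemma~\ref{lem:key}. \qed

\end{document}
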